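# The exact order of the error in the Hongler–Smirnov energy density formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hongler and Smirnov proved that the energy density of the critical Ising model in a simply connected domain is $\delta\ell_\Omega/2\pi+o(\delta)$. We determine the worst-case size of the error, up to constant factors, in every bounded simply connected domain. The relative error is comparable to the area of the conformal image of the $\delta$-neighbourhood of the boundary. The error is therefore $O(\delta^2)$ in Lipschitz domains. In general its exponent is determined by the integral means spectrum, is at least $2\sqrt2-1$, and can be less than $2$. The upper bound extends to all multipoint energy correlations.

## 1. Introduction

### Setting

Let $\Omega$ be a bounded simply connected domain and $d(z)=\operatorname{dist}(z,\mathbb C\setminus\Omega)$. For $a\in\Omega$, let $\psi=\psi_a:\Omega\to\mathbb D$ be conformal with $\psi(a)=0$ and $\psi'(a)>0$. Put $\ell_\Omega(a)=2\psi'(a)$.

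For $K\ge2$, a **$K$-discretisation** of $\Omega$ is a finite connected induced subgraph $V$ of $\delta\mathbb Z^2$ such that:

- its closed edges lie in $\Omega$;
- its bounded faces are lattice squares;
- every vertex of degree less than four satisfies $d\le K\delta$.

The discretisation used in [HS] is a $2$-discretisation. Another example is $V_s$, for $s\ge1$: the component through $a$ of the graph induced on $\{v\in\delta\mathbb Z^2:d(v)>s\delta\}$. It is an $(s+1)$-discretisation (see Section 5).

Consider the critical Ising model on the faces of $V$, with spin $+1$ on the outer face. If $a$ is the midpoint of an edge separating faces $u,u'$, put

$$\varepsilon_a=\sigma_u\sigma_{u'}-\tfrac{\sqrt2}2,\qquad \epsilon_V(a)=\mathbb E^+[\varepsilon_a],\qquad \mathrm{Err}_V(a)=\epsilon_V(a)-\frac{\delta\,\ell_\Omega(a)}{2\pi}.$$

By duality [HS, §1.5], the free model on the vertices of $V$ has energy density $-\epsilon_V(a)$. Statements about $\epsilon_V$ thus cover both boundary conditions.

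### Previous results

Hongler and Smirnov [HS] proved $\mathrm{Err}=o(\delta)$ in Jordan domains. Hongler [H] obtained the limits of multipoint energy correlations. Chelkak, Hongler and Izyurov [CHI] treated all primary fields, arbitrary finitely connected domains and mixed boundary conditions. More recent extensions concern s-embeddings [M] and weak multispin perturbations [O1].

These are convergence theorems. The quantitative results I know concern special geometries, such as the half-plane [AM], the torus [Sa] and the cylinder [AGG]. I know of no earlier rate for the energy density in general domains. For the random walk Green function, rates in sector-shaped domains are studied in [B].

### New results

Define

$$\mathcal A(r)=\mathcal A_{\Omega,a}(r)=\operatorname{Area}\,\psi_a(\{z\in\Omega:d(z)<r\}).$$

**Theorem 1.** Let $\Omega$ be any bounded simply connected domain and $a$ an edge midpoint.

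(a) There is a constant $C_K$, depending only on $K$, such that for every $K$-discretisation $V$ through $a$, if $d(a)\ge C_K\delta$, then

$$|\mathrm{Err}_V(a)|\le C_K\,\delta\,\ell_\Omega(a)\,\mathcal A(\delta).$$

(b) There are absolute constants $s_0,c>0$ such that, if $s\ge s_0$ and $d(a)/\delta$ exceeds a constant depending only on $s$, then

$$\mathrm{Err}_{V_s}(a)\ge c\,\delta\,\ell_\Omega(a)\,\mathcal A(\delta).$$

Thus (a) is attained in every domain and at every small mesh. Other discretisations may have smaller error through cancellation.

The integral means spectrum of $\phi=\psi^{-1}$ is

$$\beta(t)=\limsup_{r\uparrow1}\frac{\log\int_0^{2\pi}|\phi'(re^{i\vartheta})|^t\,d\vartheta}{\log(1/(1-r))}.$$

Let $\theta(\Omega)\in(0,1]$ be the unique positive solution of $\theta+\beta(-\theta)=1$.

**Corollary 2.** Fix $K$. In (i)–(iii), fix $\Omega$ and let $a$ stay in a compact subset.

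(i) If $\Omega$ is Lipschitz, then $\mathrm{Err}_V(a)=O(\delta^2)$. For $s\ge s_0$, there is no domain in which $\mathrm{Err}_{V_s}(a)=o(\delta^2)$.

(ii) For every $t<\theta(\Omega)$ we have $\mathrm{Err}_V(a)=O(\delta^{1+t})$. For $V_s$ with $s\ge s_0$, this fails for every $t>\theta(\Omega)$.

(iii) Always $1+\theta(\Omega)\ge2\sqrt2-1=1.828\ldots$ There are Jordan domains with $1+\theta(\Omega)<2$.

(iv) Under the assumptions of Theorem 1(a), uniformly over all domains, $|\mathrm{Err}_V(a)|\le C_K'(\delta/d(a))^{9/5}$.

The numerical exponents in (iii) and (iv) use the recent preprints [BIPS] and [O2]. Nothing else depends on them.

**Theorem 3.** Fix $\Omega$, $K$ and $m$. Let $\mathcal E_\Omega$ be the scaling limit of the $m$-point energy correlation [H, CHI]. For midpoints $a_1,\dots,a_m$ of horizontal edges,

$$\delta^{-m}\,\mathbb E^+[\varepsilon_{a_1}\cdots\varepsilon_{a_m}]=\mathcal E_\Omega(a_1,\dots,a_m)+O(\mathcal A_{\Omega,a_1}(\delta))$$

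as $\delta\to0$, uniformly over $K$-discretisations and over compact sets of tuples of distinct points.

### Method and conventions

We use the observable of [HS], Smirnov's primitive of its square [Sm], and the boundary modification of [CS]. The new step is to vary the phase of the observable's residue. This traps the energy density between two random walk quantities (Proposition 11). We estimate these with harmonic test functions that vanish to high order at the exit point of the walk (Proposition 8).

By scaling and rotation, take $\delta=1$ and $a$ on a horizontal edge. Put $n=d(a)$, assumed large in terms of $K$. Unless otherwise stated, constants depend only on $K$. Write

$$g=-\log|\psi|,\qquad \rho=1-|\psi|,\qquad D=1/\overline\psi-\psi .$$

Both $g$ and $D$ are harmonic in $\Omega\setminus\{a\}$. Koebe's theorem gives $|\psi'|\asymp\rho/d$, and $|\psi|\ge c$ outside $B(a,n/16)$.

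The lattice Laplacian is $\Delta_1u(z)=\sum_{z'\sim z}(u(z')-u(z))$. We use Harnack's inequality and interior difference estimates for lattice harmonic functions freely [LL].

## 2. Conformal estimates

Ancona's Hardy inequality [A] states that, in a simply connected domain,

$$\int_\Omega|u|^2d^{-2}\le16\int_\Omega|\nabla u|^2,\qquad u\in H^1_0(\Omega).\tag{1}$$

Let $\Omega_r$ be the component of $\{d>r\}$ containing $a$. It is simply connected, since the complement of $\{d>r\}$ is connected and unbounded. Put

$$\Lambda(r)=\log\frac{\ell_{\Omega_r}(a)}{\ell_\Omega(a)},\qquad W(r)=\int_\Omega\min(1,r/d)^2\,|\psi'|^2 .$$

Clearly $W(\lambda r)\le\lambda^2W(r)$ for $\lambda\ge1$.

**Lemma 4.** For $0<r\le n/4$, with absolute constants,

$$\mathcal A(r)\asymp W(r)\asymp\Lambda(r)\ge cr/n.$$

*Proof.* Let $g_r$ be the Green function of $\Omega_r$ with pole at $a$, extended by zero, and let $v=g-g_r$. Then $v\in H_0^1(\Omega)$ is continuous, harmonic in $O=\{d>r\}$, and equal to $g$ off $O$. Also $v(a)=\Lambda(r)$. By Green's identity,

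$$\int|\nabla v|^2=\int\nabla v\cdot\nabla g-\int\nabla v\cdot\nabla g_r=2\pi\Lambda(r).$$

Since $|\nabla g|\ge|\psi'|$, the part of $W(r)$ coming from $\{d\le r\}$ is at most $2\pi\Lambda(r)$.

On $\partial O$ we have $r|\psi'|\le Cg=Cv$. As $|\psi'|$ is subharmonic, $r|\psi'|\le Cv$ throughout $O$. At $a$ this gives $\Lambda(r)\ge cr/n$. Combined with (1), it gives $W(r)\le C\Lambda(r)$.

The function $g\min(1,(2-d/r)_+)$ agrees with $v$ off $O$. By Koebe's theorem its gradient is at most $C|\psi'|1_{d<2r}$. The Dirichlet principle gives $\Lambda(r)\le C\mathcal A(2r)$. Hence

$$\mathcal A(r)\le W(r)\le C\Lambda(r)\le C\mathcal A(2r)\le CW(r).$$

Applying this at $r/2$ gives $W(r)\le4W(r/2)\le C\mathcal A(r)$. ∎

From now on $W=W(1)$, so $c/n\le W\le\pi$. Set $M=K+50$.

**Lemma 5.**

(a) $\int_{d>1}\rho\,d^{-4}\le C$.

(b) If $d(z)\le M$ and $S\subset\Omega\cap\overline B(z,1)$ is connected and contains $z$, then

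$$(\operatorname{diam}\psi(S)+\rho(z))^2\le C\int_{\Omega\cap B(z,M+2)}|\psi'|^2.$$

*Proof.* (a) Brownian motion started at a point $z$ with $d(z)\le s$ leaves $\Omega$ within time $s^2$ with probability at least an absolute $p>0$, since it suffices to surround $\overline B(z,s)$. By the Markov property, the expected time spent in $\{d<s\}$ before exit is at most $s^2/p$. Thus $\int_{d<s}g\le Cs^2$. Use $\rho\le g$ and sum over dyadic $s$.

(b) This is Wolff's length–area argument. For $t\in(M+1,M+2)$, the circle $\partial B(z,t)$ meets $\mathbb C\setminus\Omega$ and separates $S$ from $a$. So one of its arcs is a crosscut separating $S$ from $a$.

The image of this crosscut has length at most $L_t=\int_{\Omega\cap\partial B(z,t)}|\psi'|$. If $L_t<1$, the image lies in $\overline B(\xi,L_t)$ for some $\xi\in\partial\mathbb D$. So does $\psi(S)$, which it separates from $0$. Therefore $\operatorname{diam}\psi(S)+\rho(z)\le3L_t$, and this is trivial if $L_t\ge1$. Square, apply Cauchy–Schwarz, and integrate in $t$. ∎

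## 3. Two killed random walks

Let $V^*$ be the set of centres of bounded faces. In this section $A$ is either the vertex set $V$ or $V^*$. Put $\gamma=2\sqrt2-2$ for $V$ and $\gamma=1$ for $V^*$. Define

$$\mu(z)=\gamma\,\#\{z'\sim z:z'\notin A\},\qquad \mathcal Lu(z)=\sum_{z'\sim z,\ z'\in A}(u(z)-u(z'))+\mu(z)u(z).$$

Let $\partial A=\{\mu>0\}$. Every face in $\partial V^*$ has a vertex in $\partial V$, so $d\le K+1$ on $\partial A$.

The operator $\mathcal L$ is symmetric and positive definite. Its inverse $G$ has nonnegative entries, and $\sum_bG(z,b)\mu(b)=1$.

**Lemma 6.** For every $u:A\to\mathbb C$,

$$\sum\frac{|u|^2}{(1+d)^2}\le C\sum\bar u\,\mathcal Lu\le C'\sum(1+d)^2|\mathcal Lu|^2 .$$

*Proof.* Extend $u$ by zero. Its lattice Dirichlet energy is comparable to $Q=\sum\bar u\,\mathcal Lu$.

A closed lattice square meeting $\partial\Omega$ is not a face of $V$. So each $z\in A$ with $d(z)\le3$ is within distance $5$ of a point of its lattice outside $A$. Summing along short paths gives $\sum_{d\le3}|u|^2\le CQ$.

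Consequently $u1_{d>3}$ has energy at most $CQ$. Its piecewise linear interpolation is compactly supported in $\Omega$, and (1) proves the first inequality. The second follows from the first by Cauchy–Schwarz. ∎

### A pairing near $a$

Choose a smooth $\chi$ with values in $[0,1]$, equal to $0$ on $B(a,n/8)$ and to $1$ outside $B(a,n/4)$, with $|\nabla^j\chi|\le Cn^{-j}$ for $j=1,2$. Let

$$U=\{n/10<|z-a|<3n/10\},$$

and let $a_0$ be a point of $A$ nearest to $a$. For $b\in A$ with $|b-a|\ge n/2$, put

$$h_b=G(\cdot,b),\qquad [T]_b=\sum_{A\cap U}T\,\Delta_1(\chi h_b).$$

**Lemma 7.** For every function $T$ on $A$,

$$T(b)=[T]_b+\sum_A\chi h_b\,\mathcal LT.\tag{2}$$

Suppose $T=\text{const}+k+O(1/n)$ on $A\cap U$, where $k$ is harmonic and $O(1)$ in $B(a,n/3)$. Then

$$|[T]_b|\le Ch_b(a_0)/n.\tag{3}$$

Finally,

$$[g]_b=2\pi h_b(a_0)(1+O(1/n)).\tag{4}$$

*Proof.* We have $\mathcal L(\chi h_b)=1_b-1_U\Delta_1(\chi h_b)$. Symmetry of $\mathcal L$ gives (2).

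The function $h_b$ is nonnegative and lattice harmonic in $B(a,n/2)$. Hence $|\Delta_1(\chi h_b)|\le Cn^{-2}h_b(a_0)$ on $U$, which handles the $O(1/n)$ term in (3). For $T$ defined in all of $B(a,n/3)$, summation by parts gives

$$[T]_b=-\sum(1-\chi)h_b\,\Delta_1T.$$

Since $\Delta_1k=O(n^{-4})$ on $B(a,n/4)$, this proves (3).

Let $\mathfrak a$ be the potential kernel [LL], normalised so that $\Delta_1\mathfrak a=1_{a_0}$. Then $2\pi\mathfrak a(z)=\log|z-a_0|+\text{const}+O(|z-a_0|^{-2})$. The last display gives $[\mathfrak a]_b=-h_b(a_0)$. Apply (3) to $g+2\pi\mathfrak a$ to get (4). ∎

Let $\omega(b)=h_b(a_0)\mu(b)$, a probability measure on $\partial A$. When $\omega(b)>0$, define

$$X(b)=\frac{[D]_b}{2[g]_b}\in\mathbb C .$$

For Brownian motion the analogous quantity is $\psi(b)$, of modulus one.

**Proposition 8.** There is $b\in\partial A$ with $\omega(b)>0$ and $\big||X(b)|-1\big|\le CW$.

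*Proof.* Define $w=\rho\,d^{-4}1_{d>M-1}$ on $A$. Koebe's theorem and Lemma 5(a) give

$$\sum w\le C,\qquad\sum\rho w\le CW,\qquad\sum(1+d)^2w^2\le CW.\tag{5}$$

*Step 1: truncation.* Let $T$ be harmonic in $\Omega\setminus\{a\}$ and put $\widetilde T=T1_{d>M}$ on $A$. Let $B_z=B(z,d(z)/20)$. On $B_z$ we have $\rho\asymp\rho(z)$ and $|\psi-\psi(z)|\le C\rho(z)$.

If $\chi(z)\ne0$, then $B_z$ avoids $B(a,n/16)$, and

$$|\mathcal L\widetilde T(z)|\le C\,d(z)^{-4}\,1_{d(z)>M-1}\sup_{B_z}|T|.\tag{6}$$

For $d(z)>M+1$ this is Taylor's formula to fourth order. For $M-1<d(z)\le M+1$ it is trivial. For $d(z)\le M-1$ the left side vanishes.

*Step 2: test functions.* For $b\in\partial A$, put $\zeta_b=\psi(b)/|\psi(b)|$ and

$$T_1=2g-\operatorname{Re}(\bar\zeta_bD),\qquad T_2=\operatorname{Im}(\bar\zeta_bD).$$

If $\psi=\zeta_bse^{i\vartheta}$, then $\bar\zeta_bD=(s^{-1}-s)e^{i\vartheta}$. For $s\ge c$ we also have $2\log s^{-1}-(s^{-1}-s)=O((1-s)^3)$. Thus, outside $B(a,n/16)$,

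$$|T_1|\le C\rho|\psi-\zeta_b|^2,\qquad|T_2|\le C\rho|\psi-\zeta_b|.$$

Since $\rho\le|\psi-\zeta_b|$, the suprema in (6) obey the same bounds, evaluated at $z$.

Apply (2) to $\widetilde T_1$ and $\widetilde T_2$, which vanish at $b$. Multiply by $\mu(b)$, use (4) and (6), and sum over $b$. With

$$q(z)=\sum_bG(z,b)\mu(b)|\psi(z)-\zeta_b|^2,$$

we obtain

$$\sum_b\omega(b)\,|1-\operatorname{Re}\bar\zeta_bX(b)|\le C\sum wq,\tag{7}$$

$$\sum_b\omega(b)\,|\operatorname{Im}\bar\zeta_bX(b)|\le C\sum w\sqrt q\le C\Big(\sum wq\Big)^{1/2}.\tag{8}$$

In (8) we used Cauchy–Schwarz twice, together with (5).

*Step 3: $\sum wq\le CW$.* Let $Y=\psi-G(\mu\zeta)$ on $A$. Expanding the square gives

$$q=1-|\psi|^2+2\operatorname{Re}(\bar\psi Y)\le2\rho+2|Y|.$$

Moreover,

$$\mathcal LY(z)=\sum_{z'\sim z,\ z'\in A}(\psi(z)-\psi(z'))+\mu(z)(\psi(z)-\zeta_z).$$

If $d(z)>M$, Taylor's formula gives $|\mathcal LY(z)|\le Cw(z)$. If $d(z)\le M$, apply Lemma 5(b) to the union of $z$ and the segments joining it to its neighbours in $A$. This gives

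$$|\mathcal LY(z)|^2\le C\int_{\Omega\cap B(z,M+2)}|\psi'|^2.$$

These discs have bounded overlap and lie in $\{d<2M+2\}$. Hence $\sum(1+d)^2|\mathcal LY|^2\le CW$, and Lemma 6 gives $\sum|Y|^2(1+d)^{-2}\le CW$. By (5) and Cauchy–Schwarz, $\sum wq\le CW$.

*Step 4.* By (7), (8) and Markov's inequality, some $b$ with $\omega(b)>0$ satisfies both

$$\operatorname{Re}\bar\zeta_bX(b)=1+O(W),\qquad\operatorname{Im}\bar\zeta_bX(b)=O(\sqrt W).$$

For this $b$ we have $|X(b)|=1+O(W)$. ∎

## 4. Proof of Theorem 1(a)

### Known facts about the observable

A *corner* is a pair $(v,u)$, where $v\in V$ and $u$ is the centre of a lattice square at $v$. A function $F$ on edge midpoints is *s-holomorphic* at this corner if its values on the two edges of the corner have the same projection onto the line $(u-v)^{-1/2}\mathbb R$.

If this holds at the four corners around a vertex or face $x$, then

$$F(x+\tfrac12)-F(x-\tfrac12)+i\big(F(x+\tfrac i2)-F(x-\tfrac i2)\big)=0.\tag{9}$$

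In particular, an s-holomorphic function is lattice harmonic on the horizontal midpoints and on the vertical midpoints.

For each $\eta$ with $|\eta|=1$ there is a function $F^\eta$ on the midpoints of lattice edges touching $V$, depending real-linearly on $\eta$, with the following properties.

**(F1)** $F^\eta$ is s-holomorphic at all corners not involving $a$.

**(F2)** If $v\in V$ and its lattice neighbour $v+\nu$ is not in $V$, then $\nu^{1/2}F^\eta(v+\nu/2)\in\mathbb R$.

**(F3)** There is a function $R^\eta$, s-holomorphic at all corners, such that

$$F^\eta(z)=\frac{\eta}{2\pi(z-a)}+R^\eta(z)+O(|z-a|^{-2})\quad(z\ne a),\qquad R^\eta(a)=\tfrac12\bar\eta\,\epsilon_V(a).$$

For $\eta=1$ these facts are [HS, §§1.5, 2.1–2.3 and Appendix B]. There $R^1$ is the observable minus the full-plane observable with the same discrete singularity. The error term comes from Kenyon's asymptotics for the coupling function, and its constant is absolute.

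For $\eta=i$, let $\widetilde F$ be the $\eta=1$ observable of the rotated graph $2a-V$, and set $F^i(z)=-i\widetilde F(2a-z)$. The three properties follow by substitution. In general, put $F^\eta=(\operatorname{Re}\eta)F^1+(\operatorname{Im}\eta)F^i$.

Write $F=F^\eta$. Following [Sm], define $H=H^\eta$ on vertices and faces by setting $H=0$ on the outer face and

$$H(v)-H(u)=\sqrt2\,\big|\text{projection of }F\text{ at }(v,u)\big|^2=\frac{|F|^2}{\sqrt2}+\operatorname{Re}((u-v)F^2).\tag{10}$$

Here $F$ is evaluated on an edge of the corner other than $a$.

This definition is consistent. By (F2), the increments on the two sides of a missing edge agree. The increments sum to zero around every edge of $V$ other than $a$. They therefore also sum to zero around $a$, since the quadrilaterals around the edges tile the sphere.

By (10), $H(v)\ge H(u)$ at every corner. For adjacent vertices or adjacent faces $z$ and $z+\nu$ away from $a$,

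$$H(z+\nu)-H(z)=-\operatorname{Re}\big(\nu F(z+\nu/2)^2\big).\tag{11}$$

In the situation of (F2), formula (10) gives

$$|F(v+\nu/2)|^2=(2\sqrt2-2)H(v).\tag{12}$$

By our choice of $\gamma$, it follows that $\mathcal LH(z)=\sum_\nu\operatorname{Re}(\nu F(z+\nu/2)^2)$ away from $a$, including at boundary points. Smirnov's local lemma [Sm, Lemma 3.8] (see also [HS, §2.4]) gives the sign of this sum:

$$\mathcal LH\le0\ \text{ on }V,\qquad\mathcal LH\ge0\ \text{ on }V^*,\qquad\text{for }|z-a|>1.\tag{13}$$

We also use [CS, Theorem 3.12]. If $F$ is s-holomorphic in $B(z,s)$, with $s\ge C$, and $|H|\le N$ there, then

$$|F(z)|^2\le CN/s.\tag{14}$$

### The observable near $a$

**Lemma 9.** Fix $\lambda<1$ and let $s$ be large. If $R$ is s-holomorphic with $|R|\le N$ in $B(z_0,s)$, then there is a holomorphic function $r$ on $B(z_0,\lambda s)$ with $|r|\le C_\lambda N$, and with $|R-r|\le C_\lambda N/s$ at the edge midpoints.

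*Proof.* In smaller discs, $j$-th differences of $R$ on each class of midpoints are $O(Ns^{-j})$. A value at a vertical midpoint is determined by two projections shared with horizontal neighbours. So adjacent values of different classes differ by $O(N/s)$. The same argument applies to $R(\cdot+i)-R$ and gives $O(N/s^2)$.

Now (9) yields, at horizontal midpoints,

$$R(z+1)-R(z)+i(R(z+i)-R(z))=O(N/s^2).$$

Hence the piecewise linear interpolation $\widehat R$ of these values satisfies $\bar\partial\widehat R=O(N/s^2)$. Subtract from $\widehat R$ the Cauchy transform of $1_{B(z_0,\lambda s)}\bar\partial\widehat R$, which is $O(N/s)$. ∎

Put $\kappa=2\pi\epsilon_V(a)/\ell_\Omega(a)$ and $c_0=\psi'(a)/4\pi^2\asymp1/n$. We must show that $\kappa=1+O(W)$.

**Lemma 10.** On $(V\cup V^*)\cap U$, uniformly in $\eta$,

$$H^\eta/c_0=2\kappa g+\operatorname{Re}(\bar\eta^2D)+\text{const}+k+O(1/n),$$

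where $k$ is harmonic and $O(1)$ in $B(a,n/3)$.

*Proof.* We first show that $R=R^\eta$ is $O(1/n)$ in $B(a,n/2)$. Let $N(s)=\max_{|z-a|\ge s}|H(z)|$. Take $t<1/20$, to be fixed below, with $tn\ge10$.

Let $p_A$ equal $1$ on $A\cap\overline B(a,tn)$ and satisfy $\mathcal Lp_A=0$ elsewhere. This function minimises energy, so comparison with a logarithmic cutoff gives $\sum p_A\mathcal Lp_A\le C/\log(1/t)$. Lemma 6 and Harnack's inequality give $p_A\le C(\log(1/t))^{-1/2}$ for $n/6\le|z-a|\le n/4$. The maximum principle extends this bound outwards.

By (13), outside $\overline B(a,tn)$ we have $H\le N(tn-1)p_V$ on $V$ and $H\ge-N(tn-1)p_{V^*}$ on $V^*$. Since $H(v)\ge H(u)$ at corners,

$$N(n/4)\le C(\log(1/t))^{-1/2}N(tn-1).\tag{15}$$

Next apply (14) near $\partial B(a,n/2)$. By (F3) and the maximum principle for $R$,

$$|R|^2\le CN(n/4)/n+Cn^{-2}\quad\text{in }B(a,n/2).\tag{16}$$

So $|F|^2\le CN(n/4)/n+C|z-a|^{-2}$ there. Summing (11) along approximately radial paths gives

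$$N(tn-1)\le CN(n/4)+C/(tn),$$

with $C$ independent of $t$. For a small fixed $t$, this and (15) give $N(n/4)\le C/n$. Then (16) gives $|R|\le C/n$. In particular $|\kappa|\le C$.

By Lemma 9, $R=r+O(n^{-2})$ in $B(a,n/3)$, where $r$ is holomorphic and $O(1/n)$. Adding a constant, we may assume $r(a)=R(a)$. Set $\hat f=\eta/(2\pi(z-a))+r$.

The residue of $\hat f^2$ at $a$ is $\epsilon_V(a)/2\pi=2\kappa c_0$, and $\psi'/\psi^2$ has no residue. Therefore

$$\hat f^2-c_0\psi'\big(\eta^2\psi^{-2}+2\kappa\psi^{-1}+\bar\eta^2\big)$$

is holomorphic in $B(a,n/3)$. It is $O(n^{-2})$ by the maximum principle.

Near $U$ we have $F^2=\hat f^2+O(n^{-3})$. Summing (11) along paths of length $O(n)$, and using (10) once, gives $H=-\operatorname{Re}\int\hat f^2\,dz+\text{const}+O(n^{-2})$. The lemma follows because

$$-\operatorname{Re}\int\psi'\big(\eta^2\psi^{-2}+2\kappa\psi^{-1}+\bar\eta^2\big)\,dz=2\kappa g+\operatorname{Re}(\bar\eta^2D).\qquad∎$$

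### Comparison with the two walks

**Proposition 11.** Suppose $\omega(b)>0$. If $b\in\partial V$, then $\kappa\ge|X(b)|-C/n$. If $b\in\partial V^*$, then $\kappa\le|X(b)|+C/n$.

*Proof.* By Lemmas 7 and 10,

$$[H^\eta]_b=2c_0[g]_b\big(\kappa+\operatorname{Re}(\bar\eta^2X(b))+O(1/n)\big),\qquad[g]_b>0.\tag{17}$$

Let $b\in\partial V$. By (2), (13) and (12), we have $[H^\eta]_b\ge H^\eta(b)\ge0$ for every $\eta$. Choose $\eta$ in (17) with $\bar\eta^2X(b)=-|X(b)|$.

Let $b\in\partial V^*$. Choose a vertex $v$ of this face with a missing neighbour $v+\nu$. By (F2), the map $\eta\mapsto\nu^{1/2}F^\eta(v+\nu/2)$ is real-valued and real-linear, so it vanishes at some unit $\eta$. For this $\eta$, (12) gives $H^\eta(b)\le H^\eta(v)=0$. By (2) and (13), $[H^\eta]_b\le H^\eta(b)\le0$. Now apply (17). ∎

Apply Proposition 8 to $V$ and to $V^*$. Proposition 11 gives $|\kappa-1|\le C(W+1/n)$. By Lemma 4 this is at most $C\mathcal A(1)$, which proves Theorem 1(a). ∎

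## 5. Proof of Theorem 1(b)

We first check that $V_1$ is a $2$-discretisation. Its edges lie in $\Omega$, and its boundary vertices satisfy $d\le2$. Suppose a lattice point $z$ is strictly enclosed by a simple cycle of $V_1$. Then $\overline B(z,1)$ lies in the closed region bounded by the cycle, hence in $\Omega$. So $d(z)>1$. All enclosed lattice points thus belong to $V_1$, and its bounded faces are squares.

On $\Omega_r$, the distance to $\partial\Omega_r$ is $d-r$. Consequently $(\Omega_r)_1=\Omega_{r+1}$ and $V_{r+1}(\Omega)=V_1(\Omega_r)$. In particular, $V_s$ is an $(s+1)$-discretisation of $\Omega$.

Let $\kappa_s=2\pi\epsilon_{V_s}(a)/\ell_\Omega(a)$. Apply Theorem 1(a) with $K=2$, and Lemma 4, **in the domain $\Omega_j$**. For $1\le j\le n/4$ this gives

$$\big|\kappa_{j+1}e^{-\Lambda(j)}-1\big|\le C_1\big(\Lambda(j+1)-\Lambda(j)\big),\tag{18}$$

where $C_1$ is absolute.

By Lemma 4, $\Lambda(J)\le C_2J^2\Lambda(1)$ for $1\le J\le n/4$, with $C_2$ absolute. Fix an integer $J\ge2$ such that

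$$\Big(1+\frac1{4C_1}\Big)^{J-1}>C_2J^2.$$

For some $1\le j<J$, the right side of (18) must then be at most $\Lambda(j)/4$. Otherwise $\Lambda$ would grow too fast.

By Koebe's theorem, $\Lambda(j)\le\log(16/3)<2$. Hence

$$\kappa_{j+1}\ge(1+\Lambda(j))(1-\Lambda(j)/4)\ge1+\Lambda(j)/4\ge1+c\,\mathcal A(1).$$

For $s\ge s_0:=J$ we have $V_s\subset V_{j+1}$. Griffiths' inequality for the free model gives $\kappa_s\ge\kappa_{j+1}$. ∎

## 6. Proof of Corollary 2

Restore the mesh $\delta$. When $a$ ranges over a compact set, the functions $|\psi_a'|$ are mutually comparable, and so are the quantities $\mathcal A_{\Omega,a}$.

**(i)** The second assertion follows from Theorem 1(b) and Lemma 4.

For the first, combine the inward directions of the Lipschitz charts by a partition of unity. This gives a smooth vector field $Z$, vanishing near $a$, such that $\Phi=\mathrm{id}+rZ$ maps $\Omega$ into $\{d>r\}$ for small $r$.

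Let $u=g\circ\Phi^{-1}$, extended by zero. Then $g-u$ is a competitor for $v$ in the proof of Lemma 4. It vanishes near $a$, so $\int\nabla g\cdot\nabla(g-u)=0$. Therefore

$$2\pi\Lambda(r)\le\int|\nabla(g-u)|^2=\int\big(|\nabla u|^2-|\nabla g|^2\big)=O(r),$$

by a change of variables outside a fixed disc around $a$. Thus $\mathcal A(\delta)=O(\delta)$.

**(ii)** On $t\ge0$, the function $\beta(-t)$ is finite, convex, nonnegative and zero at $0$. So $t+\beta(-t)$ is continuous and strictly increasing. By Koebe's theorem,

$$I(t):=\int_\Omega d^{-t}|\psi'|^2\asymp\int_{\mathbb D}(1-|z|)^{-t}|\phi'(z)|^{-t}.$$

This is finite when $t+\beta(-t)<1$. Since integral means increase with the radius, it is infinite when $t+\beta(-t)>1$.

We have $\mathcal A(\delta)\le I(t)\delta^t$. Conversely, if $\mathcal A(\delta)=O(\delta^t)$, a dyadic decomposition gives $I(t')<\infty$ for all $0<t'<t$. Now apply both parts of Theorem 1.

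**(iii)** Binder, Ivrii, Prause and Smirnov [BIPS] prove that $\beta(t)\le t^2/4$ for bounded univalent maps and $|t|\le2$. Thus $1\le\theta+\theta^2/4$, that is, $\theta\ge2\sqrt2-2$.

For the second assertion we use the lacunary construction of Makarov and Rohde (see [P, Chapter 8]). Let $\log\phi'(z)=-c\sum_kz^{2^k}$ with $c>0$ small. By Becker's criterion, $\phi$ maps $\mathbb D$ onto a bounded quasidisc. We have

$$|\phi'(re^{i\vartheta})|^{-t}=\prod_k\exp\big(ct\,r^{2^k}\cos2^k\vartheta\big).$$

For $t>0$ all factors have nonnegative Fourier coefficients. So the mean of the product is at least the product of the means. Each mean is at least $1$, and at least $\log_2\frac1{1-r}-O(1)$ of them exceed a fixed number greater than $1$. Hence $\beta(-t)>0$ for all $t>0$, and $\theta<1$.

**(iv)** The main theorem of [O2] gives absolute constants $C$ and $b<1/4$ such that

$$\int_0^{2\pi}|\phi'(re^{i\vartheta})|^{-1}\,d\vartheta\le C|\phi'(0)|^{-1}(1-r)^{-b}$$

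for every univalent $\phi$. Since $\frac45(1+b)<1$, Hölder's inequality gives $I(4/5)\le C\,d(a)^{-4/5}$. Thus $\mathcal A(\delta)\le C(\delta/d(a))^{4/5}$, and Theorem 1(a) applies. ∎

## 7. Proof of Theorem 3

Return to lattice units. Define the continuum observable

$$f^\eta=\frac1{2\pi}\sqrt{\psi'(a)\psi'}\,\Big(\frac\eta\psi+\bar\eta\Big),$$

with the square root positive at $a$. It has no zeros in $\Omega$.

**Proposition 12.** Fix $s\in(0.95,1)$ and let $E_s=\{|\psi|\le s\}$. If $W$ is small enough in terms of $K$ and $s$, then

$$F^\eta=f^\eta+O(W/n)\qquad\text{on }E_s\setminus B(a,(1-s)n).$$

Here and in the proof, constants depend on $K$ and $s$.

*Proof.* On $E_s$ we have $d\asymp n$ and $|\psi'|\asymp1/n$.

*Step 1: the function $y=Gw$ is $O(W)$ on $E_s$.* By Lemma 6 and (5), $\sum yw\le CW$. Let $u=(1-|\psi|^2)1_{d>M}$. As in (6),

$$\mathcal Lu\ge4|\psi'|^21_{d>M-1}-Cw.$$

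Pairing with $y\ge0$ gives

$$4\sum_{d>M-1}y|\psi'|^2\le\sum uw+C\sum yw\le CW.$$

So $y$ has average $O(W)$ on $B_z$ for each $z\in E_s$. On this disc $|\Delta_1y|\le Cn^{-4}$, so $y$ differs by $O(n^{-2})$ from a nonnegative lattice harmonic function. Harnack's inequality completes the step.

*Step 2: the primitive.* Let $b\in A\cap E_s$ with $|b-a|\ge n/2$. For $T=g$ or $T=D$, we have $|T|\le C\rho$ outside $B(a,n/16)$. By (2), (6) and Step 1, $[T]_b=T(b)+O(W)$. In particular $h_b(a_0)=O(1)$, by (4).

Put $T^\eta=2g+\operatorname{Re}(\bar\eta^2D)$. Lemma 10, (3) and $\kappa=1+O(W)$ give

$$[H/c_0]_b=T^\eta(b)+O(W).$$

By (2) and (13), $H/c_0\le T^\eta+CW$ at vertices and $H/c_0\ge T^\eta-CW$ at faces. Since $H(v)\ge H(u)$ at corners, $H=c_0T^\eta+O(W/n)$ on both lattices. Using a larger $s$, this holds within distance $cn$ of the connected set $\Sigma=E_s\setminus B(a,2n/3)$.

*Step 3: the square root.* By (14) and Lemma 9, on a disc of radius $c'n$ around any point of $\Sigma$ we have $F=r+O(n^{-2})$, with $r$ holomorphic and $O(1/n)$. By Step 2 and (11), the harmonic function $\operatorname{Re}\int(r^2-(f^\eta)^2)\,dz$ has oscillation $O(W/n)$.

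Hence $r^2=(f^\eta)^2+O(W/n^2)$ on a smaller disc. Since $|f^\eta|\asymp1/n$ there, we get $F=\pm f^\eta+O(W/n)$. The sign agrees on overlapping discs, so it is constant on $\Sigma$.

*Step 4: the sign and the inner disc.* By the maximum principle, $R^\eta=O(1/n)$ in $B(a,0.9n)$. Let $r$ now be its holomorphic approximation in $B(a,0.8n)$. On the circle $|z-a|=0.7n$,

$$\frac\eta{2\pi(z-a)}+r=\pm f^\eta+O(W/n).$$

Integrating around the circle shows that the sign is $+$. The difference of the two functions is then holomorphic in the disc, so it is $O(W/n)$ inside. Now (F3) completes the proof. ∎

We now use the Pfaffian formula of [H], in the form of [CCK, Theorem 1.2]. It gives an antisymmetric $2m\times2m$ matrix $N$, indexed by the two orientations of each of our edges, with these properties:

- For $S\subset\{1,\dots,m\}$, the Pfaffian of the minor corresponding to $S$ is the probability that no $a_j$ with $j\in S$ lies on a domain wall.
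- An entry linking $a_j$ to $a_k$, $j\ne k$, equals $\operatorname{Re}(\lambda F^\eta_{a_j}(a_k))$. Here $F^\eta_{a_j}$ is the observable with pole at $a_j$, and $\eta\in\{1,i\}$ and the unit number $\lambda$ depend only on the orientations.

The variable $\varepsilon_{a_j}/2$ is the indicator that $a_j$ is not on a domain wall, minus $(2+\sqrt2)/4$. Expanding the product and the Pfaffian gives

$$\mathbb E^+[\varepsilon_{a_1}\cdots\varepsilon_{a_m}]=2^m\operatorname{Pf}N',$$

where $N'$ is obtained from $N$ by replacing the entry $N_{2j-1,2j}$ with $\epsilon_V(a_j)/2$, keeping antisymmetry.

Restore the mesh. By Theorem 1(a) and Proposition 12, each entry of $\delta^{-1}N'$ equals a locally bounded continuous function of $(a_1,\dots,a_m)$, independent of $\delta$, plus $O(\mathcal A_{\Omega,a_1}(\delta))$. The same therefore holds for $2^m\operatorname{Pf}(\delta^{-1}N')$. Since $\mathcal A(\delta)\to0$, its main term is the scaling limit $\mathcal E_\Omega$. ∎
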